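# Linear Bounds for L-shaped Drawings of Almost All Trees and on Almost All Point Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many points are needed to guarantee that an $n$-node tree of maximum degree 4 can be drawn on them without crossings, each edge being one horizontal and one vertical segment? The best published bounds are $O(n^{1.55})$ in general and $O(n^{1.332})$ for random points. We show that the answer is $\Theta(n)$ as soon as either the tree or the point set is typical. For some constant $c$, almost every such tree can be drawn on *every* set of $cn$ points, and almost every set of $cn$ points admits drawings of *all* such trees.

The first result comes from a worst-case theorem that also restricts which trees can be hard. Trees with no subdivision of a fixed tree of maximum degree 4 need only $n\log^{O(1)}n$ points. A tree can need $n^{1+\Omega(1)}$ points only if it contains a subdivision of a perfect ternary tree of height $\Omega(\log n)$.

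## 1 Introduction

A *planar L-shaped drawing* of a tree on a point set puts the nodes on distinct points of the set and draws each edge as a horizontal and a vertical segment, without crossings or overlaps. We simply call it a *drawing*. Any node may go to any point, and the cyclic order of the edges at a node is ours to choose. Throughout, no two points share a coordinate, and trees have maximum degree at most 4.

Di Giacomo et al. [5] showed that any $O(n^2)$ points suffice for an $n$-node tree. Aichholzer, Hackl and Scheucher [1] lowered this to $O(n^{1.585})$. Biedl, Chan, Derka, Jain and Lubiw [4] reached $O(n^{1.55})$, and $O(n^{1.22})$ for maximum degree 3, and remarked that a bound like $O(n\log n)$ would need a breakthrough. The recursions in [1,4] may discard a constant fraction of the points at each level. Even for random points, the known bound for maximum degree 4 is $O(n^{1.332})$, with success probability at least $1/2$ [1,11].

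### 1.1 Our Results

We give two recursions in which the discarded fractions are summable over the levels. Table 1 lists the resulting bounds.

A *ternary tree* is a rooted tree with at most three children per node. Any tree of maximum degree 4 becomes one when rooted at a leaf. Its *rank* is the largest $k$ such that it contains a subdivision of the perfect ternary tree of height $k$, with the parent-to-child direction preserved.

**Table 1.** Number of points that suffice for $n$-node trees of maximum degree 4, up to constant factors. The entry $n^{1.55}$ is the general bound of [4], and $n^{1.332}$ is from [1,11].

| trees | point sets | previous | new |
|---|---|---|---|
| rank $k=O(1)$ | all | $n^{1.55}$ | $n\log^{10k}n$ |
| rank $o(\log n)$ | all | $n^{1.55}$ | $n^{1+o(1)}$ |
| almost all | all | $n^{1.55}$ | $n$ |
| all | almost all | $n^{1.332}$ | $n$ |

The first two rows are proved in Section 3, the third in Section 4 and the fourth in Section 5. The two linear bounds are optimal. In the last row, one point set serves all trees simultaneously.

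We do not improve the exponent when both the tree and the point set are unrestricted, and we do not optimize constants.

### 1.2 Further Background

Trees of pathwidth $k$ can be drawn on any $2^kn$ points [1,11]. Bounded rank is a much weaker condition, since binary trees have rank 0 but unbounded pathwidth. Randomly chosen trees were also considered in [1], but we know of no earlier linear bound for them.

Mütze and Scheucher [10] found trees of maximum degree 4 for which exactly $n$ points may not suffice. Kano and Suzuki [9] conjectured that $n$ points do suffice for maximum degree 3. For top-view caterpillars, whose edge order is prescribed, a linear bound appears in [3].

## 2 Rays and Diagonals

Each node has a left, a right, an upward and a downward ray. A ray is *free* if it meets the drawing only at its origin. For a ternary tree $T$, let $N(T)$ be the least number such that every set of that many points has a drawing of $T$ in which the upward ray of the root is free. The empty tree has $N=0$. By symmetry, we may ask for any other direction instead.

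As in [1,4], we build drawings by reserving rays. Suppose that a ray from a node runs past the whole length of the bounding box of a set $X$ of at least $N(T)$ points. Draw $T$ on $X$ so that the ray from its root towards the given ray is free. The two rays meet and form an L-shaped edge. We say that we *attach* $T$ to the ray, on $X$.

A sequence of point sets $X_1,\dots,X_q$, called *blocks*, is *falling* if each block lies entirely below and to the right of the previous one. Its mirror image is *rising*. We use the following form of the positive fraction Erdős–Szekeres theorem.

**Lemma 1 (Suk and Zeng [13]).** *There is an integer $c_1$ such that, for all positive integers $q$ and $b$, any $c_1q^2b$ points contain a falling or rising sequence of $q$ blocks with $b$ points each.*

Suppose each block of a falling sequence holds either one node, or one whole subtree that is attached by a single edge. An edge between $X_i$ and $X_j$, with $i<j$, is of one of two kinds:

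- an *upper* edge uses the right ray in $X_i$ and the upward ray in $X_j$;
- a *lower* edge uses the downward ray in $X_i$ and the left ray in $X_j$.

We treat a ray that must stay free as an edge to an imaginary block $X_0$ or $X_{q+1}$. Upward and right rays are upper, and left and downward rays are lower.

An edge misses the bounding boxes of all other blocks, and upper edges do not cross lower edges. So the drawing is planar provided that no ray is used twice and no two edges $ij$ and $i'j'$ of the same kind *interleave*, meaning $i<i'<j<j'$.

An *exit* of a ternary tree is a designated node $z$ with at most two children. A drawing is *open* if the upward ray of the root and the right ray of $z$ are free and do not cross each other. The next lemma adapts the diagonal construction of [5].

**Lemma 2.** *Every $n$-node ternary tree with an exit has an open drawing on any $n^2$ points. In particular, $N(T)\le n^2$.*

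*Proof.* By the Erdős–Szekeres theorem [6], it suffices to consider $n$ points that are falling or rising. Let $T_1,T_2,T_3$ be the possibly empty subtrees of the root. Name them so that $z\in T_3$, or so that $T_3$ is empty if $z$ is the root. We attach them to the left, downward and right ray of the root, respectively.

On falling points, use the left-to-right order $T_1$, root, $T_2$, $T_3$. By induction $T_3$ has an open drawing. Induction also gives the drawings needed for $T_1$ and $T_2$, because the symmetries of a falling diagonal map the upward direction to each of the four directions.

On rising points, use the order $T_1$, $T_2$, root, $T_3$. Now $T_3$ needs a free downward ray at its root and a free right ray at $z$. All three drawings are reflections of drawings from the falling case. ∎

## 3 Trees of Small Rank

Fix a ternary tree $T$. At each node $v$ with three children, designate one child subtree $A_v$ as *minor*. At all other nodes let $A_v$ be empty. The *core* of $T$ consists of the nodes that lie in no minor subtree. It is a binary tree. We add *empty* nodes so that each core node has exactly two core children. Any instruction to draw an empty node is ignored. Put
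$$w(v)=\max\{1,N(A_v)\}.$$
Our aim is to draw $T$ on not many more than $\sum w(v)$ points, where the sum is over the core.

We keep track of how close to the top the root can be placed. Let $T_v$ be the subtree of $T$ rooted at a core node $v$. A pair $(D,G)$ of non-negative integers is *feasible* for $v$ if the following holds:

> Whenever a set $U$ of at least $D$ points lies entirely above a set $P$ of at least $G$ points, $T_v$ has a drawing on $U\cup P$ in which $v$ lies in $U$ and its upward ray is free.

Let $B=98c_1$, and let $t(v)$ be the minimum of $BD+G$ over all feasible pairs. For an empty node, $t(v)=0$. Note that $N(T_v)\le D+G\le t(v)$ for an optimal pair.

We first deal with a ray that points into the middle of a point set, which is the $f$-configuration of [4]. Using only one side of the ray could lose half of the points. The loss is much smaller if the tree begins with two nodes whose side subtrees are small.

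**Lemma 3.** *Let $x,x',x''$ be possibly empty core nodes, each a child of the previous one. Let $e\ge1$ be an integer such that $N(S)\le e$ for every child subtree $S$ of $x$ or $x'$ other than $T_{x'}$ and $T_{x''}$. If a downward ray starts above a set of at least $t(x'')+Be$ points, then $T_x$ can be drawn on these points, together with an edge that follows the ray and then turns to $x$.*

*Proof.* Let $(D,G)$ be optimal for $x''$. Take the highest $B\max\{D,e\}$ points, and let $P$ be the remaining ones, so $|P|\ge G$. At least half of the points taken lie on one side of the ray. By Lemma 1 they contain blocks $X_1,\dots,X_7$ of size $\max\{D,e\}$. After a left–right reflection, if necessary, the blocks are falling.

- If the ray is left of the blocks, put $x$ in $X_2$ and enter it along its left ray. Attach its side subtrees on $X_1$ (upward ray) and $X_3$ (right ray).
- If the ray is right of the blocks, put $x$ in $X_3$ and enter it along its right ray. Attach its side subtrees on $X_1$ (upward ray) and $X_2$ (left ray).

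Put $x'$ in $X_5$ and join it to $x$ by a lower edge. Attach its side subtrees on $X_4$ (upward ray) and $X_6$ (downward ray). Draw $T_{x''}$ on $X_7\cup P$ with its root in $X_7$, and join it to $x'$ by an upper edge. This last drawing lies below $X_6$, and no two edges of the same kind interleave. ∎

The next lemma is the main step. It adds a subtree at almost exactly its own cost.

**Lemma 4.** *There is an absolute constant $K$ with the following property. Let $v$ be a core node with core children $u$ and $v'$. Give the core nodes of $T_u$ positive weights, and let $W(x)$ be the total weight in $T_x$. Suppose that*

- *$t(x)\le W(x)$ for all core nodes $x$ of $T_u$, and*
- *$b$ is an integer with $w(x)\le b$ for all these nodes and for $x=v$.*

*Then, for every $r\ge1$,*
$$t(v)\le t(v')+\Big(1+\frac Kr\Big)W(u)+Kr^4b. \tag{$t$}$$

*Proof.* Put $M=W(u)$, $\tau=M/r$ and $b^*=b+\lfloor M/r^5\rfloor$. It suffices to show that, for a large absolute constant $c_2$, the pair
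$$D=\lceil c_2r^4\rceil\, b^*,\qquad G=t(v')+\lceil M+2\tau+B(b+\tau)\rceil$$
is feasible for $v$.

Let $U$ and $P$ be given, and let $(D',G')$ be optimal for $v'$. Split $P$ into its highest $2D'$ points $H$ and the rest $P_0$. Since $B\ge3$,
$$|P_0|\ge D'+G'+M+2\tau+B(b+\tau). \tag{1}$$
Call a point of $U$ *central* if at least $M$ points of $P_0$ lie to its left and at least $M$ lie to its right. We use one of two methods.

**Central-draw.** This method applies if there are at least $4b$ central points. Choose a vertical line $\ell$ through no point, with at least $2b$ central points on each side. At least $D'$ points of $H$ lie on one side of $\ell$, say the right. Call this set $U'$.

Take $2b$ central points left of $\ell$, and put $v$ on the highest. Its three subtrees are drawn as follows.

- At least $b$ of the other $2b-1$ points lie on one side of the downward ray of $v$. Attach $A_v$ to that ray, on these points.
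- Attach $T_u$ to the left ray of $v$, on the leftmost $N(T_u)\le M$ points of $P_0$. These points are left of all central points.
- Draw $T_{v'}$ on $U'$ and the rest of $P_0$, with $v'$ in $U'$. Join the upward ray of $v'$ to the right ray of $v$.

The drawing of $A_v$ lies below $v$, above $P$, and between the vertical segments of the other two edges. A vertical line separates the drawings of $T_u$ and $T_{v'}$. So the result is planar, and the upward ray of $v$ is free.

**Corner-draw.** Otherwise $M>0$. By symmetry we may assume that at least $D/4$ points of $U$ have fewer than $M$ points of $P_0$ to their left. We will cut $T_u$ along a path, draw the path in $U$, and send the subtrees that hang from it to the left and right.

*Choosing the path.* At each core node of $T_u$, call a core child with the larger value of $W$ *heavy* and the other one *light*, as in [12]. Let $\mu(x)$ be the weight of $x$ plus $W$ of its light child, and let $\mu=0$ at empty nodes. Call $x$ *small* if $\mu\le\tau$ holds at $x$ and at the next three nodes reached by following heavy children. Empty nodes are small.

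If $\mu(x)>\tau$, then either $x$ itself has weight more than $\tau/2$, or both its core children have $W>\tau/2$. There are fewer than $2r$ nodes of the first kind. There are also fewer than $2r$ of the second kind, because the nodes with $W>\tau/2$ form a tree with fewer than $2r$ leaves. Hence fewer than $16r$ nodes are not small.

Descend from $u$ along every branch of the core, and stop at the first small node. Fix an order of the two children at every node. This orders the stopping nodes as $s_1,\dots,s_m$, where $m\le17r$. Consider the subtrees that hang from the path from $u$ to $s_j$ at nodes above $s_j$. Let $\lambda_j$ be the total weight of those that come before the path, and $\rho_j$ the total weight of those that come after it. Then
$$\lambda_1=\rho_m=0,\qquad \lambda_j+\rho_j+W(s_j)\le M,\qquad \lambda_{j+1}+\rho_j\le M.$$
Both inequalities hold because their terms count disjoint sets of nodes. Thus the intervals $[\lambda_j,M-\rho_j]$ cover $[0,M]$. Hence there are an index $j$ and a set $U_j\subseteq U$ of at least $D/(68r)$ points such that
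$$\text{each point of }U_j\text{ has between }\lambda_j\text{ and }M-\rho_j\text{ points of }P_0\text{ to its left.} \tag{2}$$

Let $x_0=v,\ x_1=u,\dots,x_p$ be the path from $v$ through $s_j$ to the heavy child of $s_j$, with empty nodes omitted. Let $y$ be the heavy child of the heavy child of $s_j$; it may be empty. Regard $y$ as the continuation of the path. Each $x_i$ then has one core child $y_i$ off the path, and $y_0=v'$. We label these children:

- $y_0$ is labelled *right*, and so are the light children of $s_j$ and of its heavy child;
- every other $y_i$ is labelled *left* if it comes before the path, and *right* otherwise.

The subtrees labelled left have total weight $\lambda_j$. Those labelled right, apart from $T_{v'}$, have total weight at most $\rho_j+2\tau$. If $y$ is non-empty, the last two labels are equal.

*Drawing the path.* We describe a drawing on a falling sequence of blocks of size $b^*$. It uses nothing about the labels except the last observation. On a rising sequence we can therefore exchange the two labels and take the mirror image.

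Call a node of $T_u$ *tiny* if $W\le M/r^5$. The subtree of a tiny node can be attached on one block. The *light path* from a node follows light children up to and including the first tiny node, and this last node stands for its whole subtree. Since $W$ at least halves at each step, a light path has at most $h=2+5\log_2r$ nodes.

We list nodes in the order in which they will appear along the sequence, starting with $x_0$. After listing $x_i$, we proceed according to one of three cases.

(a) *$y_i$ is labelled right.* Reserve the right ray of $x_i$ for $T_{y_i}$. Join $x_i$ to $x_{i+1}$ by a lower edge.

(b) *$y_i$ is labelled left, and the left ray of $x_i$ is unused.* Reserve that ray for $T_{y_i}$. Join $x_i$ to $x_{i+1}$ by an upper edge.

(c) *$y_i$ is labelled left, and $x_i$ was reached by a lower edge.* In this case $i\ge1$, and we break up $T_{y_i}$.
  - List the light path $z_1,\dots,z_d$ from $y_i$. Join $x_i,z_1,\dots,z_d$ in turn by lower edges.
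  - For $k=d-1,\dots,1$, in this order, list the light path from the heavy child of $z_k$. Join $z_k$ to its first node, and its nodes to each other, by upper edges. At each of its nodes except the last, reserve the left ray for the subtree of the heavy child.
  - Join $x_i$ to $x_{i+1}$ by an upper edge, which spans all of these nodes.

For $i=p$ we omit the edge to $x_{i+1}$. If $y$ is non-empty, the last two labels are equal, so $x_p$ falls under (a) or (b). Then $x_p$ is last in the list and its downward ray is unused. We reserve that ray for $T_y$.

No ray is used twice, and we check that nothing interleaves. Lower edges join neighbours in the list, and the only reserved downward ray is at the last node. This settles the lower edges and rays. Upper edges between non-neighbours occur only in (c), where they are nested. No upper edge spans a node $x_i$, and only these nodes have reserved right rays. The upward ray of the first node $v$ is free.

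Give each listed node three consecutive blocks, and draw it (or the subtree it stands for) in the middle one. A node $x$ that is drawn singly still has an unused ray. Attach $A_x$ to it, on the preceding block if the ray points left or up, and on the following block otherwise. These edges join consecutive blocks, so they interleave with nothing.

The number of blocks is $q\le3(16r+3)(1+h^2)$, so $c_1q^2=O(r^3)$. If $c_2$ is large enough, Lemma 1 finds the blocks in $U_j$.

*Drawing the remaining subtrees.* The subtrees that were given left rays are disjoint parts of the subtrees labelled left. Their values of $N$ therefore sum to at most $\lambda_j$. Attach them on consecutive vertical strips at the left end of $P_0$, giving higher rays the strips further out. By (2), these strips lie left of $U_j$. The resulting edges are nested.

Treat the right rays symmetrically. They need at most $D'+G'+\rho_j+2\tau$ points. By (1) and (2), that many points of $P_0$ lie to the right of $U_j$.

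By (1), the number of points of $P_0$ that remain between the two groups of strips is at least
$$M-\lambda_j-\rho_j+B(b+\tau)\ \ge\ W(y)+B(b+\tau).$$
Since $s_j$ is small, $\mu\le\tau$ holds at $y$ and at its heavy child. So Lemma 3, applied along the heavy path from $y$ with $e=b+\lfloor\tau\rfloor$, draws $T_y$ on these points from the downward ray of $x_p$. This drawing lies below $U$ and between the two groups of strips, so it crosses nothing. ∎

Write $L(s)=\log_2(2s)$.

**Theorem 1.** *There are a constant $C$ and, for every $\alpha>1$, a constant $C_\alpha$ such that every ternary tree $T$, with any choice of minor subtrees, satisfies*
$$N(T)\le C\sum_{v\in\text{core}}w(v)\,L(w(v))^{10}
\qquad\text{and}\qquad
N(T)^{1/\alpha}\le C_\alpha\sum_{v\in\text{core}}w(v)^{1/\alpha}.$$

*Proof.* We apply $(t)$ with $u$ the smaller core child. For the first bound $r$ is a squared logarithm, and for the second it is a constant. The two inductions are in Appendix A. ∎

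**Theorem 2.** *Every $n$-node ternary tree of rank at most $k$ has a drawing on any set of*
$$C^{k+1}\,n\,L(n^2)^{10k}$$
*points, and also on any set of $(C_\alpha^{k+1}n)^\alpha$ points, for every $\alpha>1$.*

*Proof.* We may assume $C,C_\alpha\ge1$. If $k=0$, no node has three children, so $w\equiv1$ and Theorem 1 gives both bounds.

For $k\ge1$, let each $A_v$ be a child subtree of least rank. Three child subtrees of rank $k$ would give rank $k+1$, so $A_v$ has rank at most $k-1$. The core and the minor subtrees hanging from it partition $T$. Both bounds now follow by induction from Theorem 1, using $w(v)\le n^2$ inside the logarithm. ∎

Any tree $H$ of maximum degree 4 is a subtree of the perfect ternary tree of height $|H|$. So trees with no subdivision of $H$ have rank less than $|H|$, and $n\log^{O(1)}n$ points suffice for them. The case $k=0$ gives $O(n)$ points for maximum degree 3. For $k=o(\log n)$, letting $\alpha$ approach 1 in the second bound gives $n^{1+o(1)}$.

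## 4 Random Trees

Let $\xi$ be a random variable with mean 1 that takes exactly the values $0,1,2,3$, each with positive probability. Let $\mathcal T$ be the Galton–Watson tree with offspring distribution $\xi$, and let $\mathcal T_n$ be $\mathcal T$ conditioned to have $n$ nodes.

**Theorem 3.** *There is a constant $c$, depending only on $\xi$, such that with probability $1-o(1)$ the tree $\mathcal T_n$ has a drawing on every set of $cn$ points. The same holds for a uniformly random labelled $n$-node tree of maximum degree at most 4.*

*Proof.* Let each minor subtree be a smallest child subtree. Appendix B shows that the first sum in Theorem 1 is then at most a constant times $n$, with probability $1-o(1)$.

For the second statement, take $\Pr(\xi=i)$ proportional to $\theta^i/i!$, with $\theta$ chosen to give mean 1. Forget the order of the children and label the nodes at random. This gives a uniformly random rooted labelled ternary tree. Each labelled tree of maximum degree at most 4 has between $n/2$ and $n$ nodes that can serve as its root. So forgetting the root gives a distribution within a factor 2 of uniform. ∎

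## 5 Random Point Sets

We now allow every tree. Call a point set *$m$-universal* if every ternary tree with at most $m$ nodes, with any exit, has an open drawing on it and on each of its images under the symmetries of the square. This property depends only on the order of the coordinates, and it is preserved when points are added.

We first show how to obtain an $n$-universal set from much smaller universal sets while wasting almost no area. Let $n$ be large, and put
$$\kappa=n^{1/40},\qquad g=\lceil\kappa^{10}\rceil,\qquad a(m)=\Big(1-\frac1\kappa\Big)\frac mn .$$
Divide the unit square into $g\times g$ equal cells. A *grid rectangle* is a rectangle made of cells. Each of its rows and columns has area at most $\kappa^{-10}$.

For a point set in the square, a *flaw* is a pair $(Q,m)$ such that

- $m$ is an integer with $n/\kappa^{10}\le m\le n/\kappa^2$,
- $Q$ is a grid rectangle with area between $a(m)$ and $\kappa^{-2}$, and
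- the points in $Q$ are not $m$-universal.

The point set is *good* if it has no flaw and every cell contains a point in its interior. This notion is invariant under the symmetries of the square.

In a good set, and for $m$ in the above range, every grid rectangle of area at least $a(m)$ is $m$-universal. Indeed, a minimal grid rectangle inside it with area at least $a(m)$ has area at most $a(m)+\kappa^{-10}\le\kappa^{-2}$.

**Lemma 5.** *If $n$ is large enough, every good point set is $n$-universal.*

*Proof.* Let $T$ have at most $n$ nodes and exit $z$.

**Cutting the tree.** We begin with a standard decomposition. Repeatedly select a lowest node whose current subtree has more than $n/\kappa^2$ nodes, and discard that subtree. Add the root and $z$ to the selected nodes, and close this set under lowest common ancestors. The resulting set $S$ has at most $2\kappa^2+4$ nodes. Each component of $T-S$ has at most $n/\kappa^2$ nodes and contains the parent of at most one node of $S$. Call the nodes of $S$ *plain*.

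Suppose a component contains the parent of some $s\in S$. Consider the path from the root of the component to that parent, and let $\ell=\lceil\kappa^6\rceil$.

- If the path has at most $\ell$ nodes, make them all plain.
- Otherwise, among its last $\ell$ nodes, choose a node $x$ whose side subtrees have at most $n/\kappa^8$ nodes in total. Call $x$ a *lift*, and make the path nodes below it plain. The part of the component outside $T_x$ is a *through piece*, whose exit is the parent of $x$.

Everything else, apart from the side subtrees of lifts, consists of whole subtrees that hang from plain nodes. Call these *end pieces*. There are $O(\kappa^8)$ plain nodes and end pieces, and $O(\kappa^2)$ through pieces.

A piece with $m$ nodes has an open drawing in any grid rectangle of area at least $a(m)+2\kappa^{-10}$. To see this, round $m$ up to $\lceil n/\kappa^{10}\rceil$ if necessary.

Let $y$ be a plain node or the root of a piece. Define $A(y)$ as the sum of

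- $a(|T_y|)$,
- $5\kappa^{-10}$ for each plain node or end piece in $T_y$, and
- $4\kappa^{-4}$ for each through piece in $T_y$.

At the root of $T$, this is at most $1-1/\kappa+O(\kappa^{-2})\le1$. So it suffices to prove the following by induction: in any grid rectangle $Q$ of area at least $A(y)$, the tree $T_y$ has a drawing in which the upward ray of $y$ is free, and which is open if $z\in T_y$. By symmetry, we may also use the hypothesis in rotated form. End pieces have already been dealt with.

**Plain-draw.** Let $y$ be plain, with possibly empty subtrees $T_1,T_2,T_3$. If $z$ is a proper descendant of $y$, name them so that $z\in T_3$. If $y=z$, let $T_3$ be empty.

Set aside the top row of $Q$. Cut the rest, from left to right, into a strip $Q_1$, one column, a strip $Q_2$ and a strip $Q_3$, where $Q_i$ has the area required for $T_i$. The row, the column and the rounding of three strips cost at most $5\kappa^{-10}$.

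Put $y$ in the top-row cell above the single column. Attach $T_1,T_2,T_3$ in their strips to the left, downward and right ray of $y$. The upward ray of $y$ is free. Since $Q_3$ is the rightmost strip, the drawing is open if $z\in T_y$.

**Lift-draw.** Let $y$ be the root of a through piece with lift $x$, and let $y'$ be the plain child of $x$. Let $\theta$ be $\kappa^{-4}$, rounded up to a multiple of $1/g$.

Set aside a band of height $2\theta+1/g$ at the top of $Q$. Cut the rest, from left to right, into a strip $Q_1$ for the piece, an empty strip of width $\theta$, one column, and a strip $Q_2$ for $T_{y'}$. Including rounding and the allowance for the piece, this costs at most $3\kappa^{-4}+9\kappa^{-10}\le4\kappa^{-4}$.

Put $x$ in the lowest row of the band, above the single column. Its four edges are drawn as follows.

- Take an open drawing of the piece in $Q_1$. The right ray of its exit crosses the empty strip and meets the downward ray of $x$. This gives the edge from $x$ to its parent.
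- Above the empty strip and above the row of $x$, the band contains two $\theta\times\theta$ squares. Both are $\lfloor n/\kappa^8\rfloor$-universal. Attach one side subtree to the left ray of $x$ in the lower square, and the other to the upward ray of $x$ in the upper square.
- Attach $T_{y'}$ to the right ray of $x$ in $Q_2$.

These edges do not cross. Nothing is drawn above $Q_1$, so the upward ray of $y$ is free. If $z\in T_y$, then $z\in T_{y'}$, and the drawing is open because $Q_2$ is rightmost. ∎

A union bound over all possible flaws would make the failure probability grow from one level of the recursion to the next. We avoid this by tolerating one flaw. Its rectangle has width or height at most $1/\kappa$, so we can delete a thin slab that contains it and try again on the remaining points. These are independent of the flaw, which roughly squares the failure probability.

**Theorem 4.** *There is a constant $c$ such that the following holds for $cn$ independent uniformly random points in a square. With probability at least $1-2n^{-16}$, every tree of maximum degree 4 with at most $n$ nodes has a drawing on these points.*

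*Proof.* We combine Lemma 5 with slab deletion, by induction on $n$. The calculation is in Appendix C. ∎

## 6 Conclusions

A linear number of points suffices for L-shaped drawings unless both the tree and the point set are atypical. A polynomial overhead is possible only for trees of rank $\Omega(\log n)$.

Our methods do not determine the worst case for such trees, and our constants are far too large to address the conjecture of Kano and Suzuki. Two further questions arise. Does every class of bounded rank have a linear bound? Can the constant in Theorem 4 be lowered to $1+o(1)$?

## A Analysis for Trees of Small Rank

*Proof (of Theorem 1).* In each part we give every core node $x$ a mass $m(x)\ge1$, and write $Y(x)$ for the total mass in $T_x$. The core children of $v$ are named so that $Y(u)\le Y(v')$. We let $b$ be the largest value of $w$ at $v$ or in the core of $T_u$. Since $N(T_v)\le t(v)$, it suffices to bound $t$.

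**The first bound.** Let $m(x)=w(x)L(w(x))^{10}$. For $s\ge1$, put
$$c(s)=B\exp\big(\Lambda-\Lambda/L(s)\big),$$
where the constant $\Lambda$ is chosen below. This function is increasing and bounded. We prove by induction that $t(v)\le c(Y(v))\,Y(v)$.

For a leaf, $(1,0)$ is feasible, so $t(v)\le B$. Otherwise $Y(v)\ge2$. Put
$$\sigma=m(v)+Y(u),\qquad s=\min\{\sigma,\,Y(v)/2\}.$$
Then $s\ge1$ and $Y(u)\le s$. By induction, the weights $c(s)m(x)$ satisfy the hypothesis of Lemma 4.

We have $bL(b)^{10}\le\sigma$. Either $b\le\sqrt\sigma$ or $L(b)\ge L(\sigma)/2$, and in both cases $b=O(\sigma/L(\sigma)^{10})$. So $(t)$ with $r=L(\sigma)^2$ gives
$$t(v)\le t(v')+c(s)\,\sigma\Big(1+\frac{K'}{L(\sigma)^2}\Big).$$
Here $K'$ does not depend on $\Lambda$, because $c(s)\ge1$. Choose $\Lambda=2K'$. Then
$$\frac{c(Y(v))}{c(s)}\ \ge\ \frac{c(2s)}{c(s)}=\exp\frac{\Lambda}{L(s)(L(s)+1)}\ \ge\ 1+\frac{K'}{L(\sigma)^2}.$$
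Hence $t(v)\le c(Y(v))\,(Y(v')+\sigma)=c(Y(v))\,Y(v)$.

**The second bound.** Let $m(x)=w(x)^{1/\alpha}$ and $\eta=\min\{1,(2^\alpha-2)/2\}$. Choose a constant $r\ge1$ with $K/r\le\eta$, and then a constant $c$ with $Kr^4\le\eta c$. We prove by induction that $t(v)\le cY(v)^\alpha$, starting from empty nodes.

The weights $cY(u)^{\alpha-1}m(x)$ satisfy the hypothesis of Lemma 4, and $b\le m(v)^\alpha+Y(u)^\alpha$. So $(t)$ gives
$$t(v)\le c\big(Y(v')^\alpha+(2^\alpha-1)Y(u)^\alpha+m(v)^\alpha\big).$$
For $x\ge y\ge0$ we have $x^\alpha+(2^\alpha-1)y^\alpha\le(x+y)^\alpha$, because $(x+y)^\alpha-x^\alpha$ is non-decreasing in $x$. Therefore
$$t(v)\le c\big((Y(v')+Y(u))^\alpha+m(v)^\alpha\big)\le cY(v)^\alpha.$$
∎

## B Analysis for Random Trees

*Proof (of Theorem 3, first statement).* We use three standard facts; see [2,7,8]. For an ordered rooted tree $F$, let $Z_n(F)$ be the number of nodes of $\mathcal T_n$ whose subtree is $F$.

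(i) $\pi_s:=\Pr(|\mathcal T|=s)=\Theta(s^{-3/2})$.

(ii) If $|F|=s\le n$, then $\mathbb E Z_n(F)=O\big(n\Pr(\mathcal T=F)\sqrt{n/(n-s+1)}\big)$, uniformly in $F$.

(iii) For fixed $F$, the ratio $Z_n(F)/n$ tends to $\Pr(\mathcal T=F)$ in probability.

To see (ii), let $S_k$ be a sum of $k$ independent copies of $\xi$. The cycle lemma gives
$$\mathbb EZ_n(F)=n\Pr(\mathcal T=F)\,\frac{\Pr(S_{n-s}=n-s)}{\Pr(S_n=n-1)},$$
and the local limit theorem bounds the fraction.

If the root of $F$ has three children, let $A$ be its first smallest child subtree, and put $\psi(F)=N(A)L(N(A))^{10}$. Otherwise put $\psi(F)=1$. Extending the first sum in Theorem 1 from the core to all nodes gives
$$N(\mathcal T_n)\le C\sum_F\psi(F)Z_n(F). \tag{3}$$

Suppose that $\mathbb EN(\mathcal T_a)=O(a^\beta)$ for some $\beta>1$. The root of $\mathcal T_s$ has three subtrees with sizes $a\le a'\le a''$ with probability at most $6\pi_a\pi_{a'}\pi_{a''}/\pi_s$. This is $O(\pi_a\pi_{a'})$, because $a''\ge(s-1)/3$. Summing over $a'\ge a$ gives $O(a^{-2})$.

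Given the sizes, the smallest subtree is distributed as $\mathcal T_a$. Lemma 2 bounds the logarithm in $\psi$, so
$$\mathbb E\psi(\mathcal T_s)=O\Big(\sum_{a\le s}a^{\beta-2}L(a^2)^{10}\Big)=O(s^{\beta-0.95}). \tag{4}$$
Now apply (i) and (ii), treating $s\le n/2$ and $s>n/2$ separately. For every $s_0\ge0$,
$$\mathbb E\sum_{|F|>s_0}\psi(F)Z_n(F)=O\Big(n\sum_{s_0<s\le n}s^{\beta-2.45}+n^{\beta-0.45}\Big). \tag{5}$$

Lemma 2 lets us start with $\beta=2$. Then (3) and (5), with $s_0=0$, show that $\beta=1.55$ is valid. A second application gives $\beta=1.1$.

For $\beta=1.1$, (4) and (i) show that $E:=\mathbb E\psi(\mathcal T)$ is finite. Moreover, the right side of (5) is $O(ns_0^{-0.35})$ for $1\le s_0\le n$.

Fix $s_0$. By (iii), the terms of the sum in (3) with $|F|\le s_0$ add up to at most $(E+1)n$ with probability $1-o(1)$. By Markov's inequality, the other terms add up to more than $n$ with probability $O(s_0^{-0.35})$. Since $s_0$ is arbitrary, $N(\mathcal T_n)\le C(E+2)n$ with probability $1-o(1)$. ∎

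## C Analysis for Random Point Sets

*Proof (of Theorem 4).* Put $\Phi(n)=c_0\,n\,(2-n^{-1/40})$, where $c_0\ge1$ is a constant. We prove the following by induction on $n$.

> A uniform Poisson process in a rectangle, whose expected number of points is at least $\Phi(n)$, fails to be $n$-universal with probability at most $n^{-16}$.

The induction step below works for all $n\ge n_0$, where $n_0$ does not depend on $c_0$. Choose $c_0$ so that a Poisson variable with mean $c_0$ is less than $n_0^2$ with probability at most $n_0^{-16}$. Lemma 2 then covers all $n<n_0$.

Let $n\ge n_0$ and $\kappa=n^{1/40}$. First consider a process in the unit square with mean at least $(1-1/\kappa)\Phi(n)$. For $m\le n/\kappa^2=n^{0.95}$,
$$\frac{\Phi(m)}m\le c_0\big(2-\kappa^{-0.95}\big)\le c_0\Big(2-\frac5\kappa\Big)\le\Big(1-\frac1\kappa\Big)^2\frac{\Phi(n)}n .$$
So a rectangle of area at least $a(m)$ receives at least $\Phi(m)$ points in expectation. A candidate $(Q,m)$ for a flaw has $m\ge n^{3/4}$. By induction, it is a flaw with probability at most $m^{-16}\le n^{-12}$.

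There are at most $g^4n\le n^3$ candidates. Some cell is empty with probability at most $g^2\exp(-n/(2g^2))\le n^{-18}$. Hence
$$\Pr(\text{the process is not good})\le2n^{-9}. \tag{6}$$

Now let $\Pi$ be a process in the unit square with mean at least $\Phi(n)$. Each candidate rectangle $Q$ has area at most $\kappa^{-2}$, so it lies in a horizontal or vertical slab of thickness at most $1/\kappa$. Fix one such slab for each $Q$. Obtain $\Pi_Q$ from $\Pi$ by deleting the slab, closing the gap, and rescaling to the unit square. Then:

- $\Pi_Q$ is a uniform Poisson process to which (6) applies;
- $\Pi_Q$ is independent of the points of $\Pi$ in $Q$;
- if $\Pi_Q$ is $n$-universal then so is $\Pi$, because the order of the coordinates is unchanged.

Suppose that $\Pi$ is not $n$-universal. By Lemma 5, neither $\Pi$ nor any $\Pi_Q$ is good. So either $\Pi$ has an empty cell, or it has a flaw $(Q,m)$ for which $\Pi_Q$ is not good. By independence, this has probability at most
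$$n^{-18}+n^3\cdot n^{-12}\cdot2n^{-9}=3n^{-18}\le n^{-16},$$
which completes the induction.

Finally, let $c=\lceil4c_0\rceil$, so that $cn\ge2\Phi(n)$. By Markov's inequality, a process with mean $\Phi(n)$ has at most $cn$ points with probability at least $1/2$. Adding points preserves universality. So $cn$ independent uniform points fail to be $n$-universal with probability at most $2n^{-16}$. ∎
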